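\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{{\bf A short proof of the Aleksandrov-Bakelman-Pucci maximum principle for $L^n$-viscosity solutions with drift in $L^n(\log L)^{n-1}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\'{S}wi\k{e}ch recently showed that the Aleksandrov-Bakelman-Pucci estimate, with the upper contact set, holds for $L^n$-viscosity sub/super-solutions of Pucci extremal equations whose drift coefficient lies in $L^n(\log L)^{n-1}$. We give a short proof of his theorem. It uses a geometric series of supersolutions of equations without drift, and the Legendre transform.
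\end{abstract}

\section{Introduction}\label{sec:intro}

This note gives a simpler proof of the main result of \cite{S}, the Aleksandrov-Bakelman-Pucci (ABP) maximum principle for $L^n$-viscosity subsolutions of
\begin{equation}\label{eq:main}
{\mathcal P}^-(D^2u)-\gamma(x)|Du|=f(x)\quad\mbox{in }\Omega.
\end{equation}
Here and below $\Omega\subset\mathbb R^n$, $n\geq 2$, is a bounded domain, $f\in L^n(\Omega)$, and the measurable coefficient $\gamma\geq 0$ satisfies
\begin{equation}\label{eq:gamma}
\int_\Omega\gamma^n(\ln(1+\gamma))^{n-1}dx<\infty .
\end{equation}
In particular $\gamma\in L^n(\Omega)$. The Pucci operators with constants $0<\lambda\leq\Lambda$ act on symmetric matrices by
\[
{\mathcal P}^-(X)=\min\{-{\rm Tr}(MX):\lambda I\leq M\leq\Lambda I\},\qquad {\mathcal P}^+(X)=-{\mathcal P}^-(-X).
\]

For subsolutions in $W^{2,n}_{\rm loc}(\Omega)$ the ABP estimate is classical and requires only $\gamma\in L^n(\Omega)$, see \cite[Section 9.1]{GT}. Viscosity solutions of equations with continuous data are treated in \cite{Caf,CC}, and $L^n$-viscosity solutions with bounded $\gamma$ in \cite{CCKS}. Koike and \'{S}wi\k{e}ch \cite{KS2} allowed $\gamma\in L^q(\Omega)$, $q>n$. They also allowed $\gamma\in L^n(\Omega)$ if $u$ is an $L^p$-viscosity subsolution for some $p<n$, which is a stronger requirement on $u$. For $L^n$-viscosity subsolutions, \'{S}wi\k{e}ch \cite[Theorem 4.3]{S} then weakened the hypothesis on $\gamma$ to \eqref{eq:gamma}. His argument first establishes interior $W^{2,n}$ estimates for \eqref{eq:main}. It then uses Schauder's fixed point theorem twice, to solve \eqref{eq:main} and an auxiliary equation with exponential growth in the gradient. Finally the perturbed subsolution is regularized by sup-convolution and mollification, and its contact sets are followed through successive limits.

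We recover the full statement, with an explicit constant, in Theorem \ref{th:ABP}. Three observations replace the steps just listed.

First, there is no need to solve \eqref{eq:main}, because a supersolution up to a small \emph{constant} error is enough. If $w$ is a supersolution of the equation without drift, then the part of $\gamma|Dw|$ above a suitable constant is at most half as large in $L^n$ as the right hand side. We correct this part in the same way and sum the resulting geometric series (Proposition \ref{prop:super}). Second, only slopes in a fixed ball matter for the ABP estimate. If we restrict to them from the start, the error made in replacing $\gamma$ and $f$ by continuous functions is just a small function in $L^n$, and no exponential gradient term arises. Third, the Legendre transform is convex, hence twice differentiable almost everywhere, and it supplies the test functions directly (Lemma \ref{lem:measure}). So the equation never has to be regularized.

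Several ideas are borrowed. The pairing of \eqref{eq:gamma} with Trudinger's inequality is from \cite{S}, where the bound on the slopes is also used, at the end of the proof. Removing the discontinuous part of the data by subtracting a $W^{2,n}$ function is the strategy of \cite{CCKS,KS2,S}. Our series is a relative of the iterated comparison function method of \cite{KS1}, in which finitely many corrections improve the integrability of the right hand side. Lemma \ref{lem:measure} is the classical computation of \cite[Section 9.1]{GT} written in the dual variable. The map from slopes to contact points appears, after an inf-convolution, in \cite[Proposition 3.2]{AS}, and the change of variables inequality we prove for it is known from \cite[Section 4]{McC}.

We do not reprove the strong solvability of \eqref{eq:main} obtained in \cite{S}, and we make no claim about general $\gamma\in L^n(\Omega)$.

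\section{Notation and Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $n'=n/(n-1)$, $B_r=\{p\in\mathbb R^n:|p|<r\}$, and $\sigma_{n-1}$ for the area of $\partial B_1$. We fix an open ball $B\supset\overline\Omega$ and recall that $W^{2,n}(B)$ embeds continuously in $C(\overline B)$. The upper contact set $\Gamma^+(u)$ consists of the points $x\in\Omega$ for which some $p\in\mathbb R^n$ satisfies $u(y)\leq u(x)+\langle p,y-x\rangle$ for all $y\in\Omega$.

We abbreviate
\[
G[w]:={\mathcal P}^-(D^2w)-\gamma|Dw|.
\]
Since ${\mathcal P}^-$ is a minimum of linear functions,
\begin{equation}\label{eq:superadd}
G[w_1+w_2]\geq G[w_1]+G[w_2].
\end{equation}

\begin{definition}[\cite{CCKS}]\label{def:visc}
We call $u\in C(\Omega)$ an $L^n$-viscosity subsolution of \eqref{eq:main} if
\[
\mathop{\rm ess\,liminf}_{y\to x}\,\big(G[\varphi](y)-f(y)\big)\leq 0
\]
for every $\varphi\in W^{2,n}_{\rm loc}(\Omega)$ and every local maximum point $x\in\Omega$ of $u-\varphi$. We call $u$ an $L^n$-viscosity supersolution of ${\mathcal P}^+(D^2u)+\gamma|Du|=f$ if $-u$ is an $L^n$-viscosity subsolution of \eqref{eq:main} with $-f$ in place of $f$.
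\end{definition}

We quote three standard theorems. None of them involves $\gamma$, and all three are also used in \cite{S}. The first rests on the $W^{2,n}$ estimates of Caffarelli \cite{Caf} and Escauriaza \cite{E}. It is \cite[Lemma 3.1]{CCKS} without gradient term, applied in a ball containing $\overline B$, with zero boundary values and with $g$ extended by zero.

\begin{theorem}\label{th:pucci}
There is $C_0=C_0(n,\lambda,\Lambda,B)>0$ such that for each $g\in L^n(\Omega)$ one can find $w\in W^{2,n}(B)$ with
\[
{\mathcal P}^-(D^2w)\geq g\quad\mbox{a.e. in }\Omega,\qquad \|w\|_{W^{2,n}(B)}\leq C_0\|g\|_n .
\]
\end{theorem}

The second is Trudinger's inequality \cite{T}, see also \cite[Theorems 7.15 and 7.25]{GT}. The sharp constant is not needed.

\begin{theorem}\label{th:trud}
There are $c_1,c_2>0$, depending only on $n$ and $B$, such that $\int_B\exp(c_1|z|^{n'})dx\leq c_2$ whenever $\|z\|_{W^{1,n}(B)}\leq 1$.
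\end{theorem}

The third is Aleksandrov's theorem, see \cite[Theorem A.2]{CIL}.

\begin{theorem}\label{th:alex}
If $V:\mathbb R^n\to\mathbb R$ is convex, then for a.e. $p$ there are a vector $DV(p)$ and a symmetric matrix $D^2V(p)\geq 0$ such that
\begin{equation}\label{eq:taylor}
V(p+\xi)=V(p)+\langle DV(p),\xi\rangle+\tfrac12\langle D^2V(p)\xi,\xi\rangle+o(|\xi|^2)\quad\mbox{as }\xi\to0.
\end{equation}
\end{theorem}

\section{Approximate supersolutions of Pucci extremal equations}\label{sec:super}

The logarithm in \eqref{eq:gamma} is needed only for the following lemma.

\begin{lemma}\label{lem:tail}
For every $\varepsilon>0$ there is $A>0$ such that
\[
\big\|(\gamma|Dw|-At)^+\big\|_n\leq\varepsilon t\qquad\mbox{whenever }\|w\|_{W^{2,n}(B)}\leq t.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $t=1$. Theorem \ref{th:trud}, applied to a fixed multiple of $|Dw|$, gives $\alpha,C_1>0$, depending only on $n$ and $B$, such that
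\[
b:=|Dw|\exp(\alpha|Dw|^{n'})\quad\mbox{satisfies}\quad\|b\|_{2n}\leq C_1 .
\]
By \eqref{eq:gamma}, the function $a:=\gamma\,(\alpha^{-1}\ln(1+\gamma))^{1/n'}$ belongs to $L^n(\Omega)$. Where $\alpha|Dw|^{n'}\leq\ln(1+\gamma)$ we have $\gamma|Dw|\leq a$, and elsewhere $\gamma|Dw|\leq b$. Since $(b-A)^+\leq b^2/A$, it follows that
\[
\big\|(\gamma|Dw|-A)^+\big\|_n\leq\|(a-A)^+\|_n+C_1^2/A .
\]
The right hand side does not depend on $w$ and tends to $0$ as $A\to\infty$.
\end{proof}

\begin{prop}\label{prop:super}
There is $N=N(n,\lambda,\Lambda,B,\gamma)$ such that for each $g\in L^n(\Omega)$ one can find $w\in W^{2,n}(B)$ with
\[
G[w]\geq g-N\|g\|_n\quad\mbox{a.e. in }\Omega,\qquad\|w\|_\infty\leq N\|g\|_n .
\]
\end{prop}

\begin{proof}
Take $A$ from Lemma \ref{lem:tail} with $\varepsilon=1/(2C_0)$, and put $g_0=g$ and $t_j=2^{-j}C_0\|g\|_n$. Suppose that $g_j$ has been defined and $C_0\|g_j\|_n\leq t_j$. Theorem \ref{th:pucci} gives $w_j$ with ${\mathcal P}^-(D^2w_j)\geq g_j$ and $\|w_j\|_{W^{2,n}(B)}\leq t_j$. We set
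\[
g_{j+1}:=(\gamma|Dw_j|-At_j)^+ .
\]
Then $C_0\|g_{j+1}\|_n\leq t_j/2=t_{j+1}$ by Lemma \ref{lem:tail}, so the construction continues.

We have $G[w_j]\geq g_j-g_{j+1}-At_j$. Summing and using \eqref{eq:superadd},
\[
G[w_0+\dots+w_{m-1}]\geq g-g_m-2AC_0\|g\|_n\quad\mbox{a.e. in }\Omega .
\]
The series $w=\sum_jw_j$ converges in $W^{2,n}(B)$, and $g_m\to0$ in $L^n(\Omega)$. Passing to the limit a.e. along a subsequence, we get $G[w]\geq g-2AC_0\|g\|_n$. Finally, $\|w\|_{W^{2,n}(B)}\leq 2C_0\|g\|_n$, which bounds $\|w\|_\infty$ by the Sobolev embedding.
\end{proof}

\section{ABP Maximum Principle}\label{sec:ABP}

We first prove the measure estimate for continuous data. It uses the differential inequality only for slopes in $B_r$.

\begin{lemma}\label{lem:measure}
Let $v,H\in C(\overline\Omega)$, $H\geq0$, let $U\subset\Omega$ be open, and let $r,\kappa>0$. Assume that:
\begin{itemize}
\item[(a)] for every $p\in B_r$, the maximum of $v+\langle p,\cdot\rangle$ over $\overline\Omega$ is attained at a point of $U$;
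\item[(b)] if $\phi$ is a quadratic polynomial, $v-\phi$ has a local maximum at $x\in U$, and $|D\phi(x)|<r$, then ${\mathcal P}^-(D^2\phi)\leq H(x)(|D\phi(x)|+\kappa)$.
\end{itemize}
Then
\[
\int_{B_r}\frac{(n\lambda)^n}{(|p|+\kappa)^n}\,dp\leq\int_UH^ndx .
\]
\end{lemma}

\begin{proof}
The Legendre transform of $-v$,
\[
V(p):=\max_{y\in\overline\Omega}\big(v(y)+\langle p,y\rangle\big),
\]
is convex on $\mathbb R^n$. Let $p\in B_r$ be a point where \eqref{eq:taylor} holds, and let $x\in U$ be a maximizer given by (a). Since $V(q)\geq v(x)+\langle q,x\rangle$ for all $q$, with equality at $q=p$, we have $DV(p)=x$. Put $Y=D^2V(p)+\delta I$, where $\delta>0$. For all small $z,\xi\in\mathbb R^n$, the definition of $V$ and \eqref{eq:taylor} give
\[
v(x+z)\leq V(p+\xi)-\langle p+\xi,x+z\rangle\leq v(x)-\langle p+\xi,z\rangle+\tfrac12\langle Y\xi,\xi\rangle .
\]
Choosing $\xi=Y^{-1}z$, we obtain for small $z$
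\[
v(x+z)\leq v(x)-\langle p,z\rangle-\tfrac12\langle Y^{-1}z,z\rangle .
\]
By the arithmetic-geometric mean inequality and (b),
\[
n\lambda(\det Y)^{-1/n}\leq\lambda\,{\rm Tr}(Y^{-1})={\mathcal P}^-(-Y^{-1})\leq H(x)(|p|+\kappa).
\]
Let $F=H^n$ in $U$ and $F=0$ in $\mathbb R^n\setminus U$. Sending $\delta\to0$, we conclude that
\begin{equation}\label{eq:det}
\frac{(n\lambda)^n}{(|p|+\kappa)^n}\leq F(DV(p))\det D^2V(p)\quad\mbox{for a.e. }p\in B_r .
\end{equation}

To integrate \eqref{eq:det}, let $\eta_\tau$ be a standard mollifier and $V_\tau=\eta_\tau*V+\tau|\cdot|^2$. This function is smooth and $D^2V_\tau>0$, so $DV_\tau$ is injective and
\[
\int_{B_r}F(DV_\tau)\det D^2V_\tau\,dp\leq\int_UH^ndx .
\]
At each point $p$ considered above, $DV_\tau(p)\to DV(p)$ and $D^2V_\tau(p)\to D^2V(p)$ as $\tau\to0$, because the remainder in \eqref{eq:taylor} contributes $o(\tau^{2-k})$ to the derivatives of order $k$. Also, $F$ is continuous at $DV(p)\in U$. Fatou's lemma and \eqref{eq:det} finish the proof.
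\end{proof}

\begin{theorem}\label{th:ABP}
Let $\Omega$ be a bounded domain, let $f\in L^n(\Omega)$, and let $\gamma\geq0$ satisfy \eqref{eq:gamma}. Put
\[
C=\exp\left(\frac{1}{\sigma_{n-1}}\left(\frac{2(1+\|\gamma\|_{L^n(\Omega)})}{n\lambda}\right)^n\right).
\]
Every $L^n$-viscosity subsolution $u\in C(\overline\Omega)$ of \eqref{eq:main} satisfies
\[
\max_{\overline\Omega}u\leq\max_{\partial\Omega}u+C\,{\rm diam}(\Omega)\,\|f^+\|_{L^n(\Gamma^+(u))},
\]
and every $L^n$-viscosity supersolution $u\in C(\overline\Omega)$ of ${\mathcal P}^+(D^2u)+\gamma|Du|=f$ in $\Omega$ satisfies
\[
\min_{\overline\Omega}u\geq\min_{\partial\Omega}u-C\,{\rm diam}(\Omega)\,\|f^-\|_{L^n(\Gamma^+(-u))}.
\]
\end{theorem}

\begin{proof}
The second statement is the first one applied to $-u$. In the first we may replace $f$ by $f^+$, so let $f\geq0$. It suffices to prove that $r\leq C\kappa$ whenever
\[
0<r<\frac{\max_{\overline\Omega}u-\max_{\partial\Omega}u}{{\rm diam}(\Omega)},\qquad\kappa>\|f\|_{L^n(\Gamma^+(u))}.
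\]
Fix such $r,\kappa$ and set $h:=\gamma+f/\kappa\in L^n(\Omega)$, so that
\begin{equation}\label{eq:h}
\gamma|p|+f\leq h\,(|p|+\kappa)\quad\mbox{for all }p\in\mathbb R^n.
\end{equation}
We will apply Lemma \ref{lem:measure} to a small perturbation of $u$.

\medskip
{\bf Step 1.} Choice of $U$.

The function
\[
\rho(x,p):=\max_{y\in\overline\Omega}\big(u(y)+\langle p,y-x\rangle\big)-u(x)
\]
is continuous and nonnegative on $\overline\Omega\times\overline{B_r}$. By the choice of $r$, it is positive when $x\in\partial\Omega$. Hence
\[
K:=\{x\in\overline\Omega:\rho(x,p)=0\mbox{ for some }p\in\overline{B_r}\}
\]
is a compact subset of $\Gamma^+(u)$, and so $\|h\|_{L^n(K)}<1+\|\gamma\|_n$. We choose an open set $U$ with $K\subset U\subset\Omega$ and $\|h\|_{L^n(U)}<1+\|\gamma\|_n$. By compactness, there is $\theta>0$ such that $\rho\geq\theta$ on $(\overline\Omega\setminus U)\times\overline{B_r}$.

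\medskip
{\bf Step 2.} Choice of $v$ and $H$.

Given a nonnegative $h_0\in C(\overline\Omega)$, let $w$ be the function that Proposition \ref{prop:super} provides for $g:=(r+\kappa)|h-h_0|$, and put
\[
v:=u-w,\qquad H:=h_0+N\|g\|_n/\kappa .
\]
As $h_0\to h$ in $L^n(\Omega)$, we have $\|w\|_\infty\to0$ and $H\to h$ in $L^n(\Omega)$. We can therefore fix $h_0$ so that
\begin{equation}\label{eq:choice}
2\|w\|_\infty<\theta,\qquad\|H\|_{L^n(U)}\leq1+\|\gamma\|_n .
\end{equation}

\medskip
{\bf Step 3.} Application of Lemma \ref{lem:measure}.

If $p\in B_r$ and $x$ maximizes $v+\langle p,\cdot\rangle$ over $\overline\Omega$, then $\rho(x,p)\leq2\|w\|_\infty<\theta$, so $x\in U$. This is (a).

Let $\phi$ and $x$ be as in (b). Then $\phi+w\in W^{2,n}(B)$, and $u-(\phi+w)$ has a local maximum at $x$. Almost everywhere in a neighborhood of $x$ on which $|D\phi|<r$, we have by \eqref{eq:superadd}, \eqref{eq:h} and Proposition \ref{prop:super}
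\begin{align*}
G[\phi+w]-f&\geq{\mathcal P}^-(D^2\phi)-h\,(|D\phi|+\kappa)+g-N\|g\|_n\\
&\geq{\mathcal P}^-(D^2\phi)-h_0\,(|D\phi|+\kappa)-N\|g\|_n\\
&\geq{\mathcal P}^-(D^2\phi)-H\,(|D\phi|+\kappa).
\end{align*}
The last expression is continuous, so by Definition \ref{def:visc} it is nonpositive at $x$. This is (b).

If $r\leq\kappa$ we are done, since $C\geq1$. Otherwise Lemma \ref{lem:measure} and \eqref{eq:choice} give
\[
\frac{\sigma_{n-1}}{2^n}\ln\frac r\kappa=\int_{B_r\setminus B_\kappa}\frac{dp}{(2|p|)^n}\leq\int_{B_r}\frac{dp}{(|p|+\kappa)^n}\leq\left(\frac{1+\|\gamma\|_n}{n\lambda}\right)^n,
\]
that is, $r\leq C\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. N. Armstrong and C. K. Smart, Regularity and stochastic homogenization of fully nonlinear equations without uniform ellipticity, \emph{Ann. Probab.} 42 (2014), 2558--2594.

\bibitem{Caf} L. A. Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, \emph{Ann. of Math.} (2) 130 (1989), 189--213.

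\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.

\bibitem{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan and A. \'{S}wi\k{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, \emph{Comm. Pure Appl. Math.} 49 (1996), 365--397.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc. (N.S.)} 27 (1992), 1--67.

\bibitem{E} L. Escauriaza, $W^{2,n}$ a priori estimates for solutions to fully nonlinear equations, \emph{Indiana Univ. Math. J.} 42 (1993), 413--423.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KS1} S. Koike and A. \'{S}wi\k{e}ch, Maximum principle for fully nonlinear equations via the iterated comparison function method, \emph{Math. Ann.} 339 (2007), 461--484.

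\bibitem{KS2} S. Koike and A. \'{S}wi\k{e}ch, Aleksandrov-Bakelman-Pucci maximum principle for $L^p$-viscosity solutions of equations with unbounded terms, \emph{J. Math. Pures Appl.} 168 (2022), 192--212.

\bibitem{McC} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{S} A. \'{S}wi\k{e}ch, Aleksandrov-Bakelman-Pucci maximum principle for $L^n$-viscosity solutions of uniformly elliptic equations with unbounded terms: The critical case, arXiv:2610.03918 (2026).

\bibitem{T} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.

\end{thebibliography}

\end{document}
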